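# Commutation rules and oscillator spectra in coherent state quantization of the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent states built from complex Hermite polynomials are known to give the harmonic oscillator spectrum, up to a constant, together with a non-canonical commutation rule. We determine how far these two features can be separated. We find all ladder commutation rules compatible with the spectrum $n+c$, and all level sequences compatible with the canonical rule. For arbitrary ladder weights and energy levels, we give a semidefinite criterion which is exact except at one critical value of the scale of the weights. The elementary Cauchy–Schwarz condition turns out to be sufficient after a rescaling by any factor below $4/5$, and this constant is optimal. For arbitrary operators the same holds below $\pi/4$. We also obtain an exact separability criterion for Jaynes–Cummings states.

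## 1. Introduction

It is known from the work of Cotfas, Gazeau and Górska [1] that, in a coherent state (CS) quantization $f\mapsto A_f$ of the complex plane, the oscillator spectrum does not force the canonical commutation rule. For each $s\in\mathbb N$, their complex Hermite coherent states give
$$[A_z,A_{\bar z}]=\mathbb I+s|e_0\rangle\langle e_0|,\qquad A_{|z|^2}=\hat N+2s+1, \tag{1}$$
where $\hat N$ is the number operator. This family was studied further in [2]. Other rules arise from the nonlinear coherent states attached to a moment problem (see for instance [3, 4, 5]), but there the energy is tied to the ladder operators by $A_{|z|^2}=A_zA_{\bar z}$.

These works provide particular families. Our aim is to find out which pairs $(A_z,A_{|z|^2})$ occur at all, keeping the Lebesgue measure on the plane. For a lowering operator with weights $a_n\ge0$ and energy levels $E_n>0$, we prove the following.

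- The spectrum $E_n=n+c$ occurs exactly when $a_n^2\le n+c$ for all $n$. The canonical rule occurs exactly when $E_n\ge n+1$ for all $n$.
- For any $a$ and $E$, a sequence of finite semidefinite programs gives a number $\kappa_*$ such that the weights $\kappa a_n$ occur for $\kappa<\kappa_*$ and do not occur for $\kappa>\kappa_*$.
- The necessary condition $a_n^2\le\min(E_n,E_{n+1})$ implies $\kappa_*\ge4/5$, and no larger constant will do.

For operators with no ladder structure, the last statement survives with $\pi/4=0.785\ldots$ as a sufficient constant.

The paper is organized as follows. Section 2 recalls the general setting, and Section 3 constructs rotation covariant coherent states. The oscillator spectrum and the canonical rule are treated in Section 4, and arbitrary weights and levels in Section 5. The constant $4/5$ is obtained in Section 6. Section 7 deals with general operators. In Section 8 we interpret the results in terms of entanglement, and Section 9 lists the questions left open.

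## 2. Coherent state quantization: setting and a necessary condition

Let $\mathcal H$ be a Hilbert space with orthonormal basis $\{|e_n\rangle,\ n\in\mathbb N\}$. As in [1, 2], we choose an orthonormal sequence $(\phi_n)$ in $L^2(\mathbb C,d^2z/\pi)$ such that
$$0<\mathcal N(z)=\sum_n|\phi_n(z)|^2<\infty\quad\text{a.e.}$$
The unit vectors $|z\rangle=\mathcal N(z)^{-1/2}\sum_n\overline{\phi_n(z)}\,|e_n\rangle$ resolve the identity. They define the quantization
$$A_f=\int_{\mathbb C} f(z)\,|z\rangle\langle z|\,\mathcal N(z)\frac{d^2z}{\pi},\qquad \langle e_m|A_f|e_n\rangle=\int_{\mathbb C} f\,\overline{\phi_m}\,\phi_n\,\frac{d^2z}{\pi}.$$
We assume $z\phi_n\in L^2$, and we understand identities between unbounded operators in the sense of matrix elements.

We call a pair of sequences $(a,E)$, with $a_n\ge0$ and $E_n>0$, *realizable* if some CS quantization gives
$$A_z=\sum_n a_n|e_n\rangle\langle e_{n+1}|,\qquad A_{|z|^2}=\sum_nE_n|e_n\rangle\langle e_n|. \tag{2}$$
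Phases of the $a_n$ can be absorbed in the basis. When $E_n=n+c$, this form of $A_z$ is equivalent to $[A_z,A_{|z|^2}]=A_z$, the quantum version of the classical equation $\dot z=-iz$. The commutation rule is
$$[A_z,A_{\bar z}]=\sum_n\gamma_n|e_n\rangle\langle e_n|,\qquad a_n^2=\gamma_0+\dots+\gamma_n,$$
and position and momentum obey $[A_q,A_p]=i[A_z,A_{\bar z}]$. Prescribing the rule is thus the same as prescribing the weights.

The isometry $V|e_n\rangle=\phi_n$ gives $A_z=V^\dagger zV$. This yields the inequalities, familiar from quantum estimation theory [6],
$$\|A_zx\|^2\le\langle x|A_{|z|^2}|x\rangle,\qquad \|A_{\bar z}x\|^2\le\langle x|A_{|z|^2}|x\rangle. \tag{3}$$
For the operators (2) they read
$$a_n^2\le\min(E_n,E_{n+1}). \tag{4}$$

## 3. Rotation covariant coherent states

Write $z=\sqrt t\,e^{i\theta}$, so that $d^2z/\pi=dt\,d\theta/2\pi$. Let $p=(p_n)$ be a sequence of probability densities on $(0,\infty)$ with finite means, such that $0<\sum_np_n<\infty$ a.e. For real functions $\vartheta_n$ we put
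$$\phi_n(z)=\sqrt{p_n(t)}\,e^{i\vartheta_n(t)}e^{-in\theta}.$$
These functions are orthonormal and $\mathcal N=\sum_np_n$. The coherent states are *covariant*, that is, $|e^{i\alpha}z\rangle=e^{i\alpha\hat N}|z\rangle$. Integration over $\theta$ gives (2), with
$$E_n=\int t\,p_n\,dt,\qquad a_n=\int\sqrt{t\,p_np_{n+1}}\;e^{i(\vartheta_{n+1}-\vartheta_n)}\,dt .$$

The phases do not affect the energies, so we can use them to tune the weights. Put
$$b_n[p]=\int_0^\infty\sqrt{t\,p_np_{n+1}}\,dt,\qquad F_n(t)=\frac1{b_n[p]}\int_0^t\sqrt{u\,p_n(u)p_{n+1}(u)}\,du,$$
with $F_n=0$ if $b_n[p]=0$. Choose $\vartheta_0=0$ and $\vartheta_{n+1}-\vartheta_n=\tau_n(2F_n-1)$, where $0\le\tau_n\le\pi$. The change of variable $t\mapsto F_n(t)$ gives
$$a_n=b_n[p]\,\frac{\sin\tau_n}{\tau_n}. \tag{5}$$
Since $\sin\tau/\tau$ takes every value in $[0,1]$, we have proved the following.

**Lemma.** *If the densities $p_n$ above have means $E_n$, then every pair $(a,E)$ with $a_n\le b_n[p]$ is realized by a covariant family.*

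We shall also use $b_n$ for sequences of nonnegative functions which are not normalized. For a finite or countable sum with $\lambda_k\ge0$, the pointwise Cauchy–Schwarz inequality gives
$$b_n\Big[\sum_k\lambda_kp^{(k)}\Big]\ge\sum_k\lambda_k\,b_n[p^{(k)}]. \tag{6}$$

## 4. Oscillator spectrum versus canonical commutation rule

Let $\omega>0$ be a weight on $(0,\infty)$ with finite moments $m_n=\int t^n\omega\,dt$, and put $x_n=m_{n+1}/m_n$. The densities $g_n=t^n\omega/m_n$ are those of the usual nonlinear coherent states [3, 4, 5]. They have means $x_n$, and $b_n[g]=\sqrt{x_n}$. Their sum is finite, because $m_n$ grows faster than any geometric sequence.

The Lemma allows us to lower the weights. We now show that the energies can be raised independently of one another.

Fix $k\in\mathbb N$ and $T>0$. We look for a function $w\ge0$ such that
$$\int t^jw\,dt=m_j\quad(0\le j\le k),\qquad \int t^{k+1}w\,dt=m_{k+1}+Tm_k,\qquad \int t^{k+1}\sqrt{w\omega}\,dt\ge m_{k+1}. \tag{7}$$
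Take polynomials $u_0,\dots,u_{k+1}$ on $[1,2]$, extended by zero, with $\int t^ju_i\,\omega\,dt=\delta_{ij}$ for $0\le i,j\le k+1$. Then
$$\int t^{k+1}\omega\sqrt{1+\varepsilon u_{k+1}}\,dt=m_{k+1}+\varepsilon/2+O(\varepsilon^2).$$
We fix $0<\varepsilon<Tm_k$ so small that this integral exceeds $m_{k+1}$ and $|\varepsilon u_{k+1}|\le1/2$.

For $R>2$, let $\beta_R=(Tm_k-\varepsilon)\,t^{-k-1}\mathbf 1_{[R,R+1]}$. Its moments $\eta_j$ of order $j\le k$ are $O(1/R)$. The function
$$w=\omega\Big(1+\varepsilon u_{k+1}-\sum_{j\le k}\eta_ju_j\Big)+\beta_R$$
satisfies the equalities in (7). For large $R$ it is nonnegative and satisfies the inequality as well.

Put $p_n^{(k)}=t^nw/m_n$ for $n\le k$, and $p_n^{(k)}=g_n$ for $n>k$. By (7), these are probability densities with means $x_n+T\delta_{nk}$. Moreover $b_n[p^{(k)}]=\sqrt{x_n}$ for $n\ne k$, and $b_k[p^{(k)}]\ge\sqrt{x_k}$. For $T=0$ we take $p^{(k)}=g$.

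Now let $E_n\ge x_n$ be arbitrary. We construct $p^{(k)}$ with $T=2^{k+1}(E_k-x_k)$ and set $p=\sum_k2^{-k-1}p^{(k)}$. Then $p_n$ has mean $E_n$, and $b_n[p]\ge\sqrt{x_n}$ by (6). Furthermore,
$$0<\tfrac12g_1\le\sum_np_n\le\sum_ng_n+\sum_k2^{-k-1}\sum_{n\le k}p^{(k)}_n .$$
The last term has the finite integral $\sum_k(k+1)2^{-k-1}$, so it is finite a.e. The Lemma applies, and (4) gives the converse statements below.

**Result A.** *Every pair with $a_n^2\le x_n\le E_n$ for all $n$ is realized by a covariant family. In particular:*

1. *if $E_n=x_n$ for all $n$, the pair is realizable if and only if $a_n^2\le x_n$ for all $n$;*
2. *if $a_n^2=x_n$ for all $n$, the pair is realizable if and only if $E_n\ge x_n$ for all $n$.*

The weight $\omega=t^{c-1}e^{-t}$, $c>0$, gives $x_n=n+c$. Hence the ladder commutation rules compatible with $A_{|z|^2}=\hat N+c$ are exactly those with
$$0\le\gamma_0+\dots+\gamma_n\le n+c\qquad\text{for all }n. \tag{8}$$
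In this case no raising of energies is needed. With $\tau_n$ determined by (5), the coherent states are
$$|z\rangle\propto\sum_n\frac{z^n\,e^{-i\vartheta_n(|z|^2)}}{\sqrt{\Gamma(n+c)}}\,|e_n\rangle,\qquad F_n(t)=\frac1{\Gamma(n+c+1)}\int_0^tu^{n+c}e^{-u}\,du .$$

Let us look at the simplest cases. The rule in (1) is allowed, for any real $s>-1$, exactly when $c\ge s+1$. The complex Hermite states have $c=2s+1$, while the minimum is reached by the nonlinear states of the shifted sequence $n+s$ (see [5]). The constant rule $\gamma_n=\gamma$ is compatible with some $c$ exactly when $0\le\gamma\le1$. Finally, taking $c=1$ in the second statement, the canonical rule is compatible with the levels $E_n$ exactly when $E_n\ge n+1$ for all $n$.

## 5. Arbitrary commutation rules and arbitrary spectra

For general sequences, condition (4) is not sufficient. To find the right condition we work first with the levels $0,\dots,N$ and with triples $(D,E,a)\in\mathbb R_+^{N+1}\times\mathbb R_+^{N+1}\times\mathbb R_+^N$. The entries $D_n$ stand for squared norms and will eventually be equal to $1$.

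We say that the triple satisfies $(S_N)$ if there are real symmetric matrices $G_0,G_1,G_2$ of size $N+1$ with
$$\begin{pmatrix}G_0&G_1\\G_1&G_2\end{pmatrix}\ge0,\qquad (G_0)_{nn}\le D_n,\qquad (G_2)_{nn}\le E_n,\qquad (G_1)_{n,n+1}\ge a_n. \tag{$S_N$}$$
If $(a,E)$ is realized by any sequence $(\phi_n)$, covariant or not, then $(1,E,a)$ satisfies $(S_N)$ for every $N$. It suffices to take
$$(G_k)_{mn}=\int|z|^k\,|\phi_m|\,|\phi_n|\,\frac{d^2z}{\pi},$$
for which the block matrix is the Gram matrix of the functions $|\phi_n|$ and $|z\phi_n|$.

For the converse, let us call *ring* a pair $(r,v)$ with $r>0$ and $v\in\mathbb R_+^{N+1}$. Let $\mathcal R_N$ be the convex cone of triples for which there is a finite, possibly empty, family of rings with
$$\sum_jv_{j,n}^2\le D_n,\qquad \sum_jr_j^2v_{j,n}^2\le E_n,\qquad \sum_jr_jv_{j,n}v_{j,n+1}\ge a_n. \tag{9}$$
Such triples satisfy $(S_N)$, with $G_k=\sum_jr_j^kv_jv_j^{T}$. Conversely,
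$$(D,E,a)\text{ satisfies }(S_N)\quad\Longrightarrow\quad(D+\varepsilon,E,a)\in\mathcal R_N\ \text{ for all }\varepsilon>0. \tag{10}$$
The argument rests on the same fact as the separability of qubit–qudit states invariant under partial transposition [7]. Put $G=G_0+\varepsilon\mathbb I$ and $R=G^{-1/2}G_1G^{-1/2}$, and let $u_n$ be the columns of $G^{1/2}$. The Schur complement inequality $G_1G^{-1}G_1\le G_2$ gives
$$\|u_n\|^2\le D_n+\varepsilon,\qquad \|Ru_n\|^2\le E_n,\qquad\langle u_n,Ru_{n+1}\rangle\ge a_n .$$
Let $w_j$ be orthonormal eigenvectors of $R$, with eigenvalues $\lambda_j$. The rings $r_j=|\lambda_j|$, $v_{j,n}=|\langle w_j,u_n\rangle|$, with $\lambda_j\neq0$, prove (10).

Assume now that $(1,E,a)$ satisfies $(S_N)$ for every $N$, and fix $0<\sigma<1$. By (10), after rescaling the vectors, $(1,E,\sigma a)\in\mathcal R_N$ for every $N$. We glue these finite solutions with a window of length $L\ge3$:
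$$\chi(m)=\sqrt{2/L}\,\sin(\pi m/L)\quad(0<m<L),\qquad \chi(m)=0\quad\text{otherwise}.$$
It obeys $\sum_m\chi(m)^2=1$ and $\sum_m\chi(m)\chi(m+1)=\cos(\pi/L)$.

For each integer $k>-L$, take rings for $(1,E,\sigma a)$ with $N=k+L$, and multiply the $n$th component of their vectors by $\chi(n-k)$. Collecting all of them, we get a countable family $(r_j,v_j)$ in which each vector has fewer than $L$ nonzero components. For all $n\in\mathbb N$ it satisfies (9), with $D_n=1$ and with $a_n$ replaced by $\sigma\cos(\pi/L)\,a_n$.

It remains to pass to the Lebesgue measure. Let $h_j$ be the uniform probability density on an interval of length at most $2^{-j}$ contained in $[\sigma^2r_j^2,r_j^2]$. Put $p_n'=\sigma\sum_jv_{j,n}^2h_j$. By (6) and (9),
$$\int p_n'\,dt\le\sigma,\qquad\int t\,p'_n\,dt\le\sigma E_n,\qquad b_n[p']\ge\sigma^3\cos(\pi/L)\,a_n .$$
The deficits $d_n=1-\int p_n'\,dt$ and $d_n'=E_n-\int tp_n'\,dt$ are positive. We set $p_n=p'_n+d_nh'_n$, where $h'_n$ is a probability density on $(0,\infty)$ with mean $d'_n/d_n$. We take $h_0'$ exponential and, for $n\ge1$, $h'_n$ uniform on an interval of length at most $2^{-n}$.

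Then $p_n$ is a probability density with mean $E_n$, and $b_n[p]\ge b_n[p']$. By the Borel–Cantelli lemma, almost every $t$ lies in only finitely many of the intervals used. Hence $0<\sum_np_n<\infty$ a.e. The Lemma applies, and the factor $\sigma^3\cos(\pi/L)$ can be made arbitrarily close to $1$. Applying this to multiples of $a$, we obtain the following.

**Result B.** *Given $a_n\ge0$ and $E_n>0$, let $\kappa_*$ be the supremum of the $\kappa\ge0$ such that $(1,E,\kappa a)$ satisfies $(S_N)$ for all $N$. For $0\le\kappa<\kappa_*$, the pair $(\kappa a,E)$ is realized by a covariant family. For $\kappa>\kappa_*$, it is not realized by any CS quantization.*

Both behaviours occur at $\kappa=\kappa_*$. The standard pair $a_n^2=E_n=n+1$ has $\kappa_*=1$ and is realizable. The pair $a_n=E_n=1$ also has $\kappa_*=1$, as a single ring of radius $1$ shows. It is not realizable: equality in the Cauchy–Schwarz inequality would give $\phi_1=\bar z\phi_0$ and $\phi_0=z\phi_1$, so that $\phi_0$ would be carried by the unit circle.

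## 6. How far the elementary condition is from being sufficient

Let $\mathcal P_N$ be the closed convex cone of nonnegative triples such that
$$a_n^2\le D_nE_{n+1},\qquad a_n^2\le D_{n+1}E_n\qquad(0\le n<N). \tag{11}$$
For $D=1$ this is (4). We shall prove that
$$(D,E,a)\in\mathcal P_N\quad\Longrightarrow\quad(D,E,\tfrac45a)\in\mathcal R_N. \tag{12}$$
The cone $\mathcal P_N$ contains no line, so each of its elements is a finite sum of elements of extreme rays. We may therefore assume that $(D,E,a)$ is extreme. We may also assume $a\ne0$, since otherwise the empty family of rings will do.

Let $J=\{n_1,\dots,n_2\}$ be a maximal interval of at least two levels with $a_{n_1},\dots,a_{n_2-1}>0$. The part of the triple carried by $J$ and the remainder both belong to $\mathcal P_N$. By extremality the remainder vanishes. On $J$ we have $D_n,E_n>0$ by (11). The substitution
$$(D_n,E_n,a_n)\mapsto(s_n^2D_n,\ s_n^2E_n,\ s_ns_{n+1}a_n),\qquad s_n>0,$$
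preserves both cones, so we may take $D_n=1$ on $J$. Put $\rho_n=\sqrt{E_n}$.

We claim that every $n\in J$ has a neighbour $m\in J$ with $\rho_m=\rho_n$. Suppose that some $n$ has none, and perturb the triple as follows.

- Multiply $D_n$ by $1+\varepsilon$ and keep $E_n$ fixed.
- If a neighbour $m\in J$ has $\rho_m<\rho_n$, multiply by $1+\varepsilon$ all entries on that side of $n$, including the weight joining $m$ to $n$.
- If a neighbour $m\in J$ has $\rho_m>\rho_n$, leave that side unchanged.

The weight joining $m$ to $n$ is subject to the two bounds $D_nE_m$ and $D_mE_n$. The inequality with the smaller bound is preserved, since both of its sides are multiplied by the same factor. The other inequality is strict. All remaining inequalities in (11) are preserved by homogeneity. The perturbed triple thus lies in $\mathcal P_N$ for small $\varepsilon$ of either sign. It is affine in $\varepsilon$ and not proportional to the original one, which contradicts extremality.

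Consequently $J$ splits into *plateaus*, that is, maximal intervals on which $\rho$ is constant, and each plateau contains at least two levels. To a plateau $\Pi$ with value $r$ we attach the ring of radius $r$ with
$$v_n=\frac2{\sqrt5}\quad(n\in\Pi),\qquad v_n=\frac{\min(1,\rho_n/r)}{\sqrt5}\quad(n\in J\setminus\Pi\text{ adjacent to }\Pi),$$
and $v_n=0$ otherwise.

Each level belongs to one plateau and is adjacent to at most one other. The first two sums in (9) are therefore at most $\frac45+\frac15=1$ and $(\frac45+\frac15)\rho_n^2=E_n$. If $n$ and $n+1$ lie in the same plateau, its ring contributes $\frac45\rho_n$ to the third sum. If they lie in different plateaus, each of the two rings contributes $\frac25\min(\rho_n,\rho_{n+1})$. Since $a_n\le\min(\rho_n,\rho_{n+1})$, this proves (12).

To see that $4/5$ cannot be improved, take $\Lambda>1$ and the staircase
$$a_{2k}=a_{2k+1}=\Lambda^{2k},\qquad E_n=a_n^2, \tag{13}$$
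which satisfies (4). It repeats indefinitely the two-step pattern of the bound entangled state in [8]. Suppose that $(\kappa a,E)$ is realized by $(\phi_n)$. Then $\kappa\le1$. The functions
$$X_k=|\phi_{2k}|,\qquad Y_k=\Lambda^{-2k}|z\phi_{2k+1}|$$
have unit norm. Taking absolute values in the integrals for the matrix elements of $A_z$ gives
$$\kappa\le\int X_kY_k,\qquad\kappa\le\int Y_kX_{k+1},$$
where all integrals are with respect to $d^2z/\pi$.

Consider the disjoint annuli $W_k=\{\Lambda^{2k-1}\le|z|<\Lambda^{2k+1}\}$. Let $\cos\alpha_k$ and $\cos\beta_k$, with angles in $[0,\pi/2]$, be the norms of $X_k$ and $Y_k$ on $W_k$.

For $|z|<\Lambda^{2k-1}$ we have $Y_k\le|\phi_{2k+1}|/\Lambda$. For $|z|\ge\Lambda^{2k+1}$ we have $X_k\le\Lambda^{-2k-1}|z\phi_{2k}|$. Each of these two regions thus contributes at most $1/\Lambda$ to $\int X_kY_k$, and
$$\kappa-\frac2\Lambda\le\cos\alpha_k\cos\beta_k\le\frac{1+\cos(\alpha_k+\beta_k)}2. \tag{14}$$

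The norm of $X_{k+1}$ on $W_k$ is $\sin\alpha'$ for some $\alpha'\in[0,\alpha_{k+1}]$. Splitting the second integral between $W_k$ and its complement gives
$$\kappa\le\cos\beta_k\sin\alpha'+\sin\beta_k\cos\alpha'=\sin(\beta_k+\alpha').$$
Hence $\beta_k+\alpha_{k+1}\ge\arcsin\kappa$. Averaging over $k$, we get $\sup_k(\alpha_k+\beta_k)\ge\arcsin\kappa$, and (14) yields
$$2\kappa-1-\frac4\Lambda\le\sqrt{1-\kappa^2}.$$
If $\kappa>4/5$, then $2\kappa-1>3/5>\sqrt{1-\kappa^2}$, and this inequality fails for large $\Lambda$. Together with (12) and Result B, this gives the following.

**Result C.** *If $(a,E)$ satisfies (4), then $(\kappa a,E)$ is realized by a covariant family for every $0\le\kappa<4/5$. For every $\kappa>4/5$ there is a pair $(a,E)$ satisfying (4) such that $(\kappa a,E)$ is not realized by any CS quantization.*

In terms of energies, the condition $E_n\ge\lambda\max(a_{n-1}^2,a_n^2)$, with $a_{-1}=0$, is necessary for $\lambda=1$ and sufficient for any fixed $\lambda>25/16$. It is not sufficient for any $\lambda<25/16$.

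## 7. Quantization with prescribed general operators

We now drop the ladder structure. Let $H\ge0$ be self-adjoint with trivial kernel, and put $\mathcal D=\mathrm{Dom}\,H^{1/2}$. Let $A$ and $A^\dagger$ be operators on $\mathcal D$ with $\langle x,Ay\rangle=\langle A^\dagger x,y\rangle$. We assume the analogue of (3):
$$\|Ax\|\le\|H^{1/2}x\|,\qquad\|A^\dagger x\|\le\|H^{1/2}x\|\qquad(x\in\mathcal D). \tag{15}$$
Fix $0<\kappa<\pi/4$. We first build a positive operator valued measure, by the standard device of averaging over directions, and then turn it into coherent states. Its moments are understood as quadratic forms on $\mathcal D$.

By (15), $A=C_1H^{1/2}$ and $A^\dagger=C_2H^{1/2}$ with contractions $C_1,C_2$. Every contraction on $\mathcal H$ is the compression of a unitary on $\mathcal H\oplus\mathcal H$ [9]. Let $U_1,U_2$ be such unitaries for $C_1,C_2$, and identify $\mathcal H$ with the first summand. For $K\ge2$ and $\theta_l=\pi l/K$, $0\le l<K$, put
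$$B_l=\tfrac12(e^{-i\theta_l}A+e^{i\theta_l}A^\dagger),\qquad T_l=\tfrac12(e^{-i\theta_l}U_1+e^{i\theta_l}U_2).$$
The operator $B_l$ is symmetric, and $K^{-1}\sum_le^{i\theta_l}B_l=A/2$. Since $\langle x,B_ly\rangle=\langle x,T_lH^{1/2}y\rangle$, the polar decomposition of $T_l$ gives
$$|\langle x,B_ly\rangle|^2\le\langle x,|T_l^\dagger|x\rangle\,\langle H^{1/2}y,|T_l|H^{1/2}y\rangle. \tag{16}$$

We have $|T_l|=\frac12|1+e^{2i\theta_l}U_1^\dagger U_2|$ and $|T_l^\dagger|=\frac12|1+e^{-2i\theta_l}U_1U_2^\dagger|$. By the spectral theorem, both $K^{-1}\sum_l|T_l|$ and $K^{-1}\sum_l|T_l^\dagger|$ are bounded above by
$$s_K=\max_\varphi\frac1K\sum_l|\cos(\varphi+\theta_l)|.$$
These Riemann sums converge uniformly, so $s_K\to2/\pi$. As $\kappa<\pi/4$, we can fix $K$ and $\varepsilon>0$ such that $2\kappa(s_K+\varepsilon)=1-\eta$ with $\eta>0$.

Let $D_l$ be the compression of $|T_l^\dagger|+\varepsilon$ to $\mathcal H$. The operator $R_l=D_l^{-1/2}B_lD_l^{-1/2}$ is symmetric on the dense domain $D_l^{1/2}\mathcal D$. By (16),
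$$\|R_lD_l^{1/2}y\|^2\le\langle H^{1/2}y,|T_l|H^{1/2}y\rangle .$$
By Naimark's theorem [10], a densely defined symmetric operator has a self-adjoint extension in a larger space. Compressing its spectral measure gives a normalized positive operator valued measure $P_l$ on $\mathbb R$ such that, on the domain of $R_l$,
$$\int\lambda\,\langle x,P_l(d\lambda)x\rangle=\langle x,R_lx\rangle,\qquad\int\lambda^2\langle x,P_l(d\lambda)x\rangle=\|R_lx\|^2 .$$
We place the measure $(2\kappa/K)\,D_l^{1/2}P_lD_l^{1/2}$ on the line $z=\lambda e^{i\theta_l}$, sum over $l$, and discard any mass at $z=0$. The resulting measure $M$ obeys
$$\int dM\le(1-\eta)\mathbb I,\qquad\int z\,dM=\kappa A,\qquad\int|z|^2dM\le(1-\eta)H .$$

Next we remove the inequalities. Carry $M$ into the open convex set $\Omega=\{(z,t):t>|z|^2\}$ by the map $z\mapsto(z,(1+\eta)|z|^2)$. The deficits $\Delta_0=\mathbb I-\int dM$ and $\Delta_2=H-\int t\,dM$ satisfy
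$$\eta\mathbb I\le\Delta_0\le\mathbb I,\qquad\eta^2H\le\Delta_2\le H .$$
The form $\Delta_0^{-1/2}\Delta_2\Delta_0^{-1/2}$ is therefore closed on $\Delta_0^{1/2}\mathcal D$ and vanishes only at $0$. Its self-adjoint operator has a spectral measure $P$ on $(0,\infty)$. We add to $M$ the measure $\Delta_0^{1/2}P\Delta_0^{1/2}$ on the half-line $z=0$, $t>0$. The integrals of $1$, $z$ and $t$ are now exactly $\mathbb I$, $\kappa A$ and $H$.

Split $\Omega$ into countably many Borel sets, each lying in a closed cube contained in $\Omega$. Every point is the barycentre of the vertices of its cube, with multilinear weights. Moving the measure to the vertices with these weights does not change the three integrals. Each resulting atom is a bounded positive operator, hence a countable sum of rank-one positive operators. We thus obtain nonzero vectors $\psi_i$ and points $(z_i,t_i)\in\Omega$ with
$$\sum_i|\psi_i\rangle\langle\psi_i|=\mathbb I,\qquad\sum_iz_i|\psi_i\rangle\langle\psi_i|=\kappa A,\qquad\sum_it_i|\psi_i\rangle\langle\psi_i|=H. \tag{17}$$

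Finally, partition the plane into Borel sets $Z_i$, each meeting every disc in positive measure. Such a partition is obtained by choosing inductively disjoint closed nowhere dense sets of positive measure, one for each pair formed by an index $i$ and a rational disc. The rest of the plane is added to the first set.

Consider the probability densities $h$ for $d^2z/\pi$ that are positive on $Z_i$, vanish elsewhere and have a finite second moment. Their moments $(\int zh,\int|z|^2h)$ form a convex set. Its closure contains the paraboloid $t=|z|^2$, because $h$ can be concentrated near any point. A convex set in $\mathbb R^3$ contains the interior of its closure, so this set contains $\Omega$. We can therefore choose $h_i$ with moments $(z_i,t_i)$.

Take the basis $(e_n)$ in $\mathcal D$, and put $\phi_n(z)=\sqrt{h_i(z)}\,\langle\psi_i|e_n\rangle$ for $z\in Z_i$. By (17) these functions are orthonormal and give $A_z=\kappa A$ and $A_{|z|^2}=H$. On $Z_i$ we have $\mathcal N=h_i\|\psi_i\|^2$, which is positive and finite. Since the staircase (13) satisfies (15), we conclude as follows.

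**Result D.** *For any $A$ and $H$ as above obeying (15), and any $0<\kappa<\pi/4$, there is a CS quantization of the plane with $A_z=\kappa A$ and $A_{|z|^2}=H$. The statement becomes false if $\pi/4$ is replaced by any number larger than $4/5$.*

The coherent states obtained in this generality depend only measurably on $z$, which is all that the setting of Section 2 requires.

## 8. An interpretation in terms of entanglement

The separability problem on $\mathbb C^2\otimes\mathbb C^{N+1}$ is known to be related to normal completions of matrices [11, 12]. Our constructions give quantitative results for it.

Consider a two-level atom and a field mode truncated to $N+1$ levels. Up to local phases, the states which commute with the total number of excitations are
$$\varrho=\sum_n\big(D_n|0,n\rangle\langle0,n|+E_n|1,n\rangle\langle1,n|\big)+\sum_na_n\big(|1,n\rangle\langle0,n+1|+|0,n+1\rangle\langle1,n|\big).$$
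These are the Jaynes–Cummings states of Quesada and Sanpera [8]. The inequalities (11) say that $\varrho$ is positive and has a positive partial transpose (PPT). It is shown in [8] that from four levels on such states can be entangled, like the earlier examples of Horodecki [13].

If $\varrho$ is a sum of product terms $|\xi_j\otimes v_j\rangle\langle\xi_j\otimes v_j|$, then $(S_N)$ holds with
$$(G_k)_{mn}=\sum_j|\xi_{j,0}|^{2-k}|\xi_{j,1}|^k\,|v_{j,m}|\,|v_{j,n}| .$$
Conversely, to a ring $(r,v)$ we attach the product vectors $(|0\rangle+re^{i\theta}|1\rangle)\otimes\sum_nv_ne^{in\theta}|n\rangle$. The average of their rank-one operators over $\theta$ is separable, with entries $v_n^2$, $r^2v_n^2$ and $rv_nv_{n+1}$. Diagonal entries can be raised by adding product states. A single $a_n$ can be lowered by mixing with the state obtained by changing the sign of all field levels above $n$. Thus every element of $\mathcal R_N$ is separable. As the separable cone is closed, (10) shows that $(S_N)$ implies separability.

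Dephasing the atom by a factor $\kappa$ replaces $a$ by $\kappa a$. By (12), the factor $4/5$ makes every PPT state of this class separable. If $\kappa>4/5$, then by Results B and C some truncation of a staircase (13) violates $(S_N)$ after dephasing, and so stays entangled.

Now take an arbitrary PPT state on $\mathbb C^2\otimes\mathbb C^{N+1}$. After a small perturbation and an invertible local filter, it has the block form $\left(\begin{smallmatrix}\mathbb I&A^\dagger\\A&H\end{smallmatrix}\right)$ with $H>0$, and (15) holds. The derivation of (17) is valid in finite dimension and gives, for $\kappa<\pi/4$,
$$\begin{pmatrix}\mathbb I&\kappa A^\dagger\\\kappa A&H\end{pmatrix}=\sum_i\begin{pmatrix}1&\bar z_i\\z_i&t_i\end{pmatrix}\otimes|\psi_i\rangle\langle\psi_i| .$$
The right-hand side is separable. Closedness of the separable cone removes the perturbation and gives the endpoint $\kappa=\pi/4$.

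**Result E.** *A Jaynes–Cummings state is separable if and only if it satisfies $(S_N)$. Dephasing the atom by the factor $4/5$ makes every PPT state of this class separable, and no larger factor does so for all $N$. Dephasing the qubit by the factor $\pi/4$ makes every PPT state on $\mathbb C^2\otimes\mathbb C^{N+1}$ separable, for every $N$.*

## 9. Conclusion

The decoupling found in [1] extends to every ladder commutation rule obeying (8), and to no other. Conversely, the canonical rule imposes on the levels only the bound $E_n\ge n+1$. Beyond these cases, the rule and the spectrum are linked by the conditions $(S_N)$, which differ from the Cauchy–Schwarz bound by at most the sharp factor $4/5$.

Two questions remain open. We have not decided in general whether the critical pair $(\kappa_*a,E)$ is realizable. For operators without ladder structure, we have located the optimal constant only between $\pi/4$ and $4/5$.
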